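\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Sharp Bounds for Cyclic Arrangements]{Sharp Bounds for Cyclic Arrangements of Circuits and Cocircuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic ordering of an $n$-element matroid is \emph{nearly $(s,t)$-cyclic} if any $s-1$ consecutive elements lie in an $s$-element circuit and any $t-1$ consecutive elements lie in a $t$-element cocircuit. For large $n$, these circuits and cocircuits are known to consist of consecutive elements and to alternate as they do in wheels and swirls. We determine exactly how large $n$ must be, solving a problem of Brettell, Semple, and Toft. The sharp bound is $n\ge 4t-7$ when $s=t\ge 4$, and $n\ge 3s+t-5$ when $3\le s<t$. Furthermore, we show that only one other arrangement is possible once $n\ge 2s+t-1$, and we find all triples $(s,t,n)$ with $n>s+t-2$ for which the alternating arrangement is forced.
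\end{abstract}

\maketitle

\section{Introduction}

The elements of a wheel or a whirl can be placed around a circle so that the sets of three consecutive elements are alternately triangles and triads. These matroids are the exceptions in Tutte's Wheels-and-Whirls Theorem~\cite{tutte}, and spikes and swirls have a similar arrangement of $4$-element circuits and cocircuits. Brettell, Chun, Fife, and Semple~\cite{bcfs} showed that, in a large enough matroid, arrangements of this kind are forced by a much weaker condition. In this paper, we determine precisely what ``large enough'' means.

We use the terminology of Brettell, Semple, and Toft~\cite{bst}. Let $s,t\ge 2$, and let $\sigma=(e_1,e_2,\ldots,e_n)$ be a cyclic ordering of the ground set of a matroid $M$. Then $\sigma$ is \emph{nearly $(s,t)$-cyclic} if each set of $s-1$ consecutive elements lies in an $s$-element circuit and each set of $t-1$ consecutive elements lies in a $t$-element cocircuit. It is \emph{$(s,t)$-cyclic} if the set of indices $i$ for which $\{e_i,\ldots,e_{i+s-1}\}$ is an $s$-element circuit is non-empty and closed under adding $2$ modulo $n$, and the same is true of the set of indices $i$ for which $\{e_i,\ldots,e_{i+t-1}\}$ is a $t$-element cocircuit. In~\cite{bcfs}, a nearly $(t,t)$-cyclic ordering is called a \emph{cyclic $(t-1,t)$-ordering}. By duality, it is enough to consider $s\le t$.

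The main theorem of~\cite{bcfs} says that, for $t\ge 3$, a nearly $(t,t)$-cyclic ordering is $(t,t)$-cyclic, and the circuits and cocircuits involved are unique, provided $n\ge 6t-10$. This was strengthened in \cite[Theorem~1.1]{bst}: for $3\le s\le t$, a nearly $(s,t)$-cyclic ordering is $(s,t)$-cyclic provided
$$n\ge 3s+t-5\quad\text{and}\quad n\ge s+2t-1.$$
For $s=t$, this reads $n\ge\max\{8,4t-5\}$. The authors of~\cite{bst} suspected that their inequalities were not tight, and posed the problem of finding tight bounds for all $s,t\ge 2$. Our first theorem solves this problem for $s\ge 3$. Let
$$N(s,t)=\begin{cases}
3s+t-5, & \text{if $3\le s<t$;}\\
4t-7, & \text{if $s=t\ge 4$;}\\
7, & \text{if $s=t=3$.}
\end{cases}$$

\begin{theorem}
\label{main}
Let $3\le s\le t$, and let $\sigma=(e_1,e_2,\ldots,e_n)$ be a nearly $(s,t)$-cyclic ordering of a matroid, where $n\ge N(s,t)$. Then $n$ is even, $s\equiv t\bmod 2$, and $\sigma$ is $(s,t)$-cyclic. More precisely,
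\begin{enumerate}[{\rm (i)}]
\item each set of $s-1$ consecutive elements lies in exactly one $s$-element circuit, and each set of $t-1$ consecutive elements lies in exactly one $t$-element cocircuit; and
\item up to a cyclic shift of the indices, $\{e_i,\ldots,e_{i+s-1}\}$ is a circuit and $\{e_{i+s},\ldots,e_{i+s+t-1}\}$ is a cocircuit for all odd $i$.
\end{enumerate}
Moreover, for all $3\le s\le t$, some matroid with $N(s,t)-1$ elements has a nearly $(s,t)$-cyclic ordering that is not $(s,t)$-cyclic.
\end{theorem}

\noindent When $s=t$, statements (i) and (ii) give all the conclusions of \cite[Theorem~1.1]{bcfs}. When $s<t$, the theorem shows that the first inequality of~\cite{bst} is tight and the second can be dropped. For example, if $s=3<t$, then the bound falls from $2t+2$ to $t+4$. The remaining case $s=2$ is elementary, and is settled in Proposition~\ref{stwo}.

What prevents a smaller bound is a second, equally rigid, arrangement. A matroid with a nearly $(s,t)$-cyclic ordering has rank at least $s-1$ and corank at least $t-1$. We call the non-negative integer
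$$w=n-(s+t-2)$$
the \emph{excess} of the ordering. We say that $\sigma$ is \emph{skew} if $w=2k-2$ for some integer $k\ge 2$ and, up to reversing $\sigma$, for all $i$,
\begin{align*}
&\{e_i,e_{i+1},\ldots,e_{i+s-2}\}\cup\{e_{i+s-2+k}\}\ \text{ is a circuit, and}\\
&\{e_{i-k}\}\cup\{e_i,e_{i+1},\ldots,e_{i+t-2}\}\ \text{ is a cocircuit.}
\end{align*}
If $s=t$, this says that $t-1$ consecutive elements form a circuit with the element diametrically opposite the first of them, and a cocircuit with the element diametrically opposite the last. The Fano matroid, with lines $\{e_i,e_{i+1},e_{i+3}\}$, is an example with $(s,t)=(3,4)$.

\begin{theorem}
\label{dichotomy}
Let $3\le s\le t$, and let $\sigma$ be a nearly $(s,t)$-cyclic ordering of an $n$-element matroid. Suppose that $n\ge 2s+t-1$, or that $s=t$ and $n\ge 3t-2$. Then $n\equiv s+t\bmod 2$, statement {\rm (i)} of Theorem~\ref{main} holds, and $\sigma$ is either $(s,t)$-cyclic or skew.
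\end{theorem}

\noindent We show that a skew ordering of excess $w$ exists if and only if $w$ is even and $2\le w\le 2\min\{s,t-1\}-4$. For $s\ge 4$ and $n=2s+t-5$, we construct orderings that are neither $(s,t)$-cyclic nor skew. So the bounds in Theorem~\ref{dichotomy} cannot then be lowered by more than three; we have not determined their best values.

Below the threshold $N(s,t)$, whether the conclusion of Theorem~\ref{main} survives depends on the parity of the excess. Our last theorem gives the complete answer for positive excess.

\begin{theorem}
\label{triples}
Let $3\le s\le t$ and $w\ge 1$. There is a nearly $(s,t)$-cyclic ordering of excess $w$ that is not $(s,t)$-cyclic if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $w$ is even and $w\le\max\{2,\ 2\min\{s,t-1\}-4\}$;
\item $w$ is odd and $w\le s-3$; or
\item $w$ is odd, $w=s-2$, and $t\ge\max\{s+2,7\}$.
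\end{enumerate}
\end{theorem}

As in~\cite{bcfs,bst}, the upper bounds come from orthogonality and circuit elimination. The new step is to record the consequences of orthogonality as a colouring of a strip in $\Z^2$, and then to follow the boundary between the two colours across the strip. This colouring is set up in Section~\ref{prelim} and analysed in Section~\ref{strip}, where Theorem~\ref{dichotomy} is proved. Section~\ref{build} constructs the examples. Theorems~\ref{main} and~\ref{triples} are proved in Section~\ref{finish}, which also deals with $s=2$.

\section{Preliminaries}
\label{prelim}

For basic matroid theory, see Oxley~\cite{oxley}. By \emph{orthogonality} we mean the fact that no circuit meets a cocircuit in exactly one element. Throughout, we put
$$a=s-1,\qquad b=t-1,\qquad\text{so that}\qquad n=a+b+w.$$
We identify the ground set with $\Z_n$ in its natural cyclic order, and let an integer stand for its residue whenever it denotes an element. We write $[i,j]$ for $\{i,i+1,\ldots,j\}$, and call such a set an \emph{interval}. For $x,y\in\Z$, let
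$$X_x=[x-a+1,\,x]\quad\text{and}\quad Y_y=[y+1,\,y+b].$$

In this section and the next, this order is a nearly $(s,t)$-cyclic ordering $\sigma$ of a matroid $M$, where $a,b\ge 2$ and $w\ge 1$. We do not assume that $a\le b$ unless we say so. Choose circuits and cocircuits
$$C_x=X_x\cup\{x+p_x\}\quad\text{and}\quad D_y=Y_y\cup\{y+1-q_y\},$$
where $1\le p_x\le b+w$ and $1\le q_y\le a+w$, and the choices depend only on $x$ and $y$ modulo $n$. We call $x+p_x$ and $y+1-q_y$ the \emph{extra elements} of $C_x$ and $D_y$.

A \emph{cell} is a pair $(x,y)\in\Z^2$ with $0\le y-x\le w$. It lies in \emph{row} $x$ and \emph{column} $y$, its \emph{gap} is $y-x$, and its \emph{level} is $x+y$. If $(x,y)$ is a cell, then $X_x$ and $Y_y$ are disjoint.

\begin{lemma}
\label{orth}
The following hold for all $x$.
\begin{enumerate}[{\rm (i)}]
\item If $(x,y)$ is a cell with gap $g$, then $g<p_x\le g+b$ if and only if $g<q_y\le g+a$.
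\item Either $p_x\le b-1$, or $q_{x-1}\le a-1$, or $p_x+q_{x-1}=n$.
\item Either $p_x\ge w+2$, or $q_{x+w+1}\ge w+2$, or $p_x+q_{x+w+1}=w+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two conditions in (i) say that the extra element of $C_x$ is in $Y_y$, and that the extra element of $D_y$ is in $X_x$. If just one of them holds, then $|C_x\cap D_y|=1$, contradicting orthogonality.

If $y\in\{x-1,x+w+1\}$, then $|X_x\cap Y_y|=1$. By orthogonality, the extra element of $C_x$ is in $Y_y$, or the extra element of $D_y$ is in $X_x$, or the two extra elements are equal. For $y=x-1$ these are the three outcomes in (ii), and for $y=x+w+1$ they are the three outcomes in (iii).
\end{proof}

Colour a cell \emph{black} if the equivalent conditions in Lemma~\ref{orth}(i) hold, and \emph{white} otherwise. Thus the black cells in row $x$ and in column $y$ are those whose gaps lie in
\begin{equation}
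\label{runs}
[p_x-b,\,p_x-1]\cap[0,w]\qquad\text{and}\qquad [q_y-a,\,q_y-1]\cap[0,w],
\end{equation}
respectively. Both sets are non-empty. The colouring is invariant under $(x,y)\mapsto(x+n,y+n)$. It is determined by the circuits alone, and also by the cocircuits alone, so it does not depend on our choices. If row $x$ contains a white cell, then $p_x$ can be read off from~(\ref{runs}); the same goes for columns. Hence:
\begin{equation}
\label{unique}
\parbox{0.85\textwidth}{\emph{If every row and every column contains a white cell, then statement {\rm (i)} of Theorem~\ref{main} holds.}}
\end{equation}

\noindent {\bf Symmetries.} We use two operations, each of which preserves colours and replaces the gap $g$ by $w-g$.
\begin{itemize}
\item \emph{Reversal} relabels each element $i$ as $-i$. It takes the cell $(x,y)$ to $(a-1-x,\ a-1+w-y)$, and so takes level $h$ to level $2(a-1)+w-h$.
\item \emph{Duality} replaces $M$ by $M^*$ and interchanges $a$ and $b$. It takes $(x,y)$ to $(y+b,\ x+b+w)$. So it interchanges rows and columns, and takes level $h$ to level $h+2b+w$.
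\end{itemize}
Note also that adding $j$ to the label of every element adds $2j$ to all levels.

\begin{lemma}
\label{constant}
Suppose that $p_x=q_x=k$ for all $x$, where $k\le w$. Then $w=2k-2$, and so $\sigma$ is skew. If $a\le b$, then $k\le\min\{a,b-1\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{orth}(iii) gives $2k=w+2$. In particular, $2k<n$. So, if $a\le b$, then Lemma~\ref{orth}(ii) gives $k\le b-1$. The cells with gap $0$ are therefore black, and so $k\le a$.
\end{proof}

\section{Proof of Theorem~\ref{dichotomy}}
\label{strip}

In this section, we assume that $w\ge 3$. A cell is \emph{inner} if its gap lies in $[1,w-1]$, and two cells are \emph{adjacent} if they differ by $\pm(1,0)$ or $\pm(0,1)$. Since $w\ge 3$, the inner cells are connected under adjacency. We begin with the two cases in which all the inner cells have the same colour.

\begin{lemma}
\label{white}
If every inner cell is white, then $n$ and $w$ are even, statements {\rm (i)} and {\rm (ii)} of Theorem~\ref{main} hold, and $\sigma$ is $(s,t)$-cyclic.
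\end{lemma}

\begin{proof}
By~(\ref{runs}), each row and each column has exactly one black cell, and $p_x\in\{1,b+w\}$ and $q_x\in\{1,a+w\}$ for all $x$. By considering the cells $(x,x)$ and $(x,x+w)$, we see that the statements $p_x=1$, $q_x=1$, and $q_{x+w}=1$ are equivalent. If $p_{x-1}=p_x=b+w$, then $q_{x-1}=a+w$, contradicting Lemma~\ref{orth}(ii). If $p_x=p_{x+1}=1$, then $q_{x+w+1}=1$, contradicting Lemma~\ref{orth}(iii). So $\{x:p_x=1\}$ is a parity class. It is invariant under adding $n$ and under adding $w$, so $n$ and $w$ are even.

For $x$ in this class, $[x-a+1,x+1]$ is a circuit and $[x+2,x+b+2]$ is a cocircuit. This is statement (ii), and statement (i) holds by~(\ref{unique}). By (i), no other $s$-element interval is a circuit and no other $t$-element interval is a cocircuit. Hence $\sigma$ is $(s,t)$-cyclic.
\end{proof}

\begin{lemma}
\label{black}
If every inner cell is black, then $w\le a-1$. If, in addition, $w=a-1$ and $b\le a+1$, then $w$ is even.
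\end{lemma}

\begin{proof}
We have $w\le p_x\le b+1$ and $w\le q_y\le a+1$ for all $x$ and $y$. As $w\ge 3$, it follows that $w+2<p_x+q_y<n$. So, by Lemma~\ref{orth}, for all $x$,
\begin{gather}
p_x\le b-1\quad\text{or}\quad q_{x-1}\le a-1,\label{low}\\
p_x\ge w+2\quad\text{or}\quad q_{x+w+1}\ge w+2.\label{high}
\end{gather}
Suppose that $w\ge a$. Then $q_y\ge a$ for all $y$, so $p_x\le b-1$ for all $x$ by~(\ref{low}). Thus the cells with gap $0$ are black, and so $q_y=a=w$ for all $y$. Hence the cells with gap $w$ are white, and so $p_x\le w$ for all $x$. This contradicts~(\ref{high}).

Now suppose that $w=a-1$ and $b\le a+1$. Let $A=\{y\in\Z_n:q_y=a-1\}$ and $B=\{y\in\Z_n:q_y=a+1\}$. If $y\in A$, then $(y-w,y)$ is white, so $p_{y-w}\le w$, and $y+1\in B$ by~(\ref{high}). If $y\in B$, then $(y,y)$ is white, so $p_y>b$, and $y-1\in A$ by~(\ref{low}). Thus $B=A+1$, and $A$ does not contain two consecutive elements.

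Since $b-1<w+2$, it follows from (\ref{low}) and~(\ref{high}) that, for all $x$, either $x-1\in A$ or $x+a\in B$. That is, for all $z$, either $z\in A$ or $z+a\in A$. Hence $|A|\ge n/2$. Therefore $n$ is even, $A$ is a parity class, and $a$ is odd. So $w$ is even.
\end{proof}

When both colours occur among the inner cells, we use two local rules. The circuit elimination argument for the second comes from the proof of \cite[Lemma~4.1]{bst}.

\begin{lemma}
\label{local}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item No three consecutive cells of a row or column alternate in colour.
\item No $2\times 2$ block of cells consists of a black column and a white column, or of a black row and a white row.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~(\ref{runs}), as $a,b\ge 2$. For (ii), by reversal and duality, it suffices to consider a block $\{x,x+1\}\times\{y,y+1\}$ whose cells in column $y$ are black and whose cells in column $y+1$ are white. Then $p_x=y-x+1$ and $p_{x+1}=y-x\le w-1$, so the distinct circuits $C_x$ and $C_{x+1}$ have the same extra element. Eliminating it gives a circuit $Z\subseteq[x-a+1,x+1]$. As $X_{x+1}$ is independent, $x-a+1\in Z$, and this is the only element of $Z$ in $Y_{x+w+1}$. By orthogonality, the extra element of $D_{x+w+1}$ is in $Z-\{x-a+1\}\subseteq X_{x+1}$. So $(x+1,x+w+1)$ is black, and $p_{x+1}>w$, a contradiction.
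\end{proof}

A \emph{staircase} is a maximal sequence of cells whose successive differences are alternately $e$ and $f$, for some $e=\pm(1,0)$ and $f=\pm(0,1)$. There are two kinds. A \emph{parallel} staircase consists of all the cells having one of two consecutive gaps. A \emph{transverse} staircase consists of all the cells having one of two consecutive levels, and contains one cell of each gap. A staircase is \emph{alternating} if its cells alternate in colour.

\begin{lemma}
\label{stair}
Any two adjacent inner cells of different colours lie on an alternating staircase.
\end{lemma}

\begin{proof}
Let the cells be $z$ and $z+e$, where $z$ is black. The two neighbours of $z$ in the directions perpendicular to $e$ are cells, and by Lemma~\ref{local}(i) one of them, $z+f$ say, is black. By Lemma~\ref{local}(ii), the cell $z+e+f$ is black. So $z$, $z+e$, $z+e+f$ are three consecutive cells of a staircase, and they alternate in colour. Every cell of this staircase, other than its two ends if it is transverse, is inner.

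Now let $z_1,z_2,z_3,z_4$ be consecutive cells of the staircase, read in either direction, such that $z_1,z_2,z_3$ alternate in colour. Let $z'=z_2+(z_2-z_1)$, which is a cell because $z_2$ is inner. By Lemma~\ref{local}(i), $z'$ has the same colour as $z_2$. Applying Lemma~\ref{local}(ii) to the block $\{z_2,z',z_3,z_4\}$ shows that $z_4$ has this colour too. The lemma follows by induction.
\end{proof}

If a parallel staircase is alternating, then, up to reversal, there is some $k\le w$ such that all cells with gap $k-1$ are black and all cells with gap $k$ are white. Then $p_x=q_x=k$ for all $x$, and Lemma~\ref{constant} applies. It remains to consider transverse staircases.

We call an alternating transverse staircase a \emph{wall}. Its \emph{level} is the level $h$ of its black cells. It is a \emph{right wall} if its white cells have level $h+1$, and a \emph{left wall} if they have level $h-1$. Reversal interchanges right and left walls, while duality preserves the type of a wall. Suppose that there is a right wall of level $h$, and that $1\le 2y-h\le w$. Then, in column $y$, the cell with gap $2y-h$ is black and the cell with gap $2y-h-1$ is white. Hence, by~(\ref{runs}),
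\begin{equation}
\label{wall}
q_y=a+2y-h,\qquad (y,y)\text{ is white},\qquad\text{and}\qquad p_y>b.
\end{equation}

\begin{lemma}
\label{parity}
Suppose that no parallel staircase is alternating, and that there is a wall. Then $w$ is even, and every wall has even level.
\end{lemma}

\begin{proof}
Assume that some right wall has odd level $2x-1$. By~(\ref{wall}), we have $q_x=a+1$ and $p_x,p_{x+1}>b$. So, by Lemma~\ref{orth}(ii), $p_{x+1}=n-q_x=b+w-1$. Thus the black cells of row $x+1$ are those in columns $x+w$ and $x+w+1$. By Lemma~\ref{stair}, the inner cells $(x+1,x+w-1)$ and $(x+1,x+w)$ lie on a wall, which is a left wall of level $2x+w+1$. Hence $(x,x+w)$ is white.

Both end cells of row $x$ are now white, so this row has $b\ge 2$ consecutive black cells, all in columns from $[x+1,x+w-1]$. But row $x+1$ is white in all these columns, contradicting Lemma~\ref{local}(ii). So every right wall has even level.

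The hypotheses are invariant under both symmetries, and up to reversal there is a right wall. Duality takes it to a right wall whose level is larger by $2b+w$, so $w$ is even. By reversal, it now follows that left walls have even level too.
\end{proof}

\begin{lemma}
\label{walls}
Suppose that no parallel staircase is alternating, and that there is a wall. If $w\ge a+1$, then $w=a+1$ and $a\neq b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{parity}, $w$ is even, so $w\ge 4$. We first show that, if there is a right wall of level $h$, then
\begin{enumerate}[{\rm (a)}]
\item no wall has its level in $[h+2,h+w]$;
\item there is a left wall of level $h+w+2$; and
\item there is a left wall of level $h-a+1$.
\end{enumerate}
Since $h$ is even, we may shift the labels so that $h=0$. A wall of level $2y$ contains the black cell $(y,y)$, so (a) follows from (\ref{wall}) and Lemma~\ref{parity}.

By~(\ref{wall}), we have $q_1=a+2$ and $p_2>b$. So $p_2=b+w-2$ by Lemma~\ref{orth}(ii). Thus $(2,w-1)$ is white and $(2,w)$ is black. These cells are inner, so (b) follows from Lemma~\ref{stair}.

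Since $q_1=a+2$ and $w\ge a+1$, both $(-a,1)$ and $(1-a,1)$ are black cells. As $(0,0)$ is black, $q_0\le a$, so $(-a,0)$ is white. By Lemma~\ref{local}(ii), $(1-a,0)$ is black. These last two cells are inner, so (c) follows from Lemma~\ref{stair}.

Up to reversal and a shift of labels, there is a right wall of level $0$. By (c) and Lemma~\ref{parity}, $a$ is odd, so $a\ge 3$. By the reversal of (c), a left wall of level $h$ gives a right wall of level $h+a-1$. Combining this with (b), we see that a right wall of level $h$ gives a right wall of level $h+w+a+1$. So there is a right wall of level $3(w+a+1)$. By periodicity, there is also one of level $2n$. If $a=b$, then
$$3(w+a+1)-2n=w-a+3\in[4,w],$$
contradicting (a). Hence $a\ne b$.

Finally, suppose that $w\ge a+2$. In row $-(a+1)/2$, the cells with levels $-a$, $1-a$, $0$, and $1$ have gaps $1$, $2$, $a+1$, and $a+2$. Because of the walls of levels $1-a$ and $0$, they are white, black, black, and white, respectively. By~(\ref{runs}), this forces $b=a$, a contradiction.
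\end{proof}

\begin{proposition}
\label{summary}
Suppose that $a\le b$ and $w\ge 3$. Then one of the following holds:
\begin{enumerate}[{\rm (I)}]
\item $n$ and $w$ are even, $\sigma$ is $(s,t)$-cyclic, and statements {\rm (i)} and {\rm (ii)} of Theorem~\ref{main} hold;
\item $\sigma$ is skew, $w$ is even, $w\le 2\min\{a,b-1\}-2$, and statement {\rm (i)} of Theorem~\ref{main} holds;
\item $w$ is even, and either $w\le a$, or $w=a+1$ and $a<b$; or
\item $w$ is odd, and either $w\le a-2$, or $w=a-1$ and $b\ge a+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If every inner cell is white, then (I) holds by Lemma~\ref{white}. If every inner cell is black, then (III) or (IV) holds by Lemma~\ref{black}. Otherwise, by Lemma~\ref{stair}, there is an alternating staircase. If some parallel staircase is alternating, then (II) holds by Lemma~\ref{constant} and~(\ref{unique}). If not, then there is a wall, and (III) holds by Lemmas~\ref{parity} and~\ref{walls}.
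\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The hypothesis says that $w\ge a+2$, or that $a=b$ and $w\ge a+1$. So $w\ge 3$, and outcome (I) or (II) of Proposition~\ref{summary} holds.
\end{proof}

\section{Construction}
\label{build}

We now construct the examples by giving their rank functions. For a family of sets $(C_x)$ and a set $I$ of indices, we write $C_I=\bigcup_{x\in I}C_x$, and similarly for other families. The functions $f_I$ in the next lemma are those in the standard rank formula for the dual of a transversal matroid (see, for example,~\cite{evans}); such matroids also provide the freest $(s,s)$-cyclic matroids in~\cite{bst}. Here we have too many circuits for that formula, so we allow only some of the sets $I$, and we prescribe cocircuits at the same time.

\begin{lemma}
\label{rank}
Let $E$ be an $n$-element set, let $0\le r\le n$, and let $(C_x)$ and $(D_y)$ be finite families of subsets of $E$. Let $\mathcal I$ and $\mathcal J$ be non-empty collections of index sets, each closed under taking subsets, with $|C_I|\ge|I|$ for all $I\in\mathcal I$, and $|J|\le r$ for all $J\in\mathcal J$. Suppose that
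\begin{enumerate}[{\rm (a)}]
\item if $K\notin\mathcal I$ is a union of two members of $\mathcal I$, then $|C_K|-|K|\ge r$;
\item if $K\notin\mathcal J$ is a union of two members of $\mathcal J$, then $|D_K|-|K|\ge n-r$; and
\item $|C_I\cap D_J|\ge|I|+|J|$ for all non-empty $I\in\mathcal I$ and $J\in\mathcal J$.
\end{enumerate}
For $A\subseteq E$, put
$$f_I(A)=|A\cup C_I|-|I|\quad\text{and}\quad g_J(A)=r-|J|+|A\cap D_J|,$$
and let $\rho(A)$ be the least of the numbers $f_I(A)$ and $g_J(A)$ with $I\in\mathcal I$ and $J\in\mathcal J$. Then $\rho$ is the rank function of a matroid on $E$.
\end{lemma}

\begin{proof}
Since $f_\emptyset(A)=|A|$, we have $0\le\rho(A)\le|A|$, and $\rho$ is clearly non-decreasing. It remains to show that $\rho$ is submodular. If $K$ is as in (a), then $f_K(A)\ge r=g_\emptyset(A)$. If $K$ is as in (b), then $g_K(A)\ge r-|K|+|A|+|D_K|-n\ge|A|$. So $\rho\le f_{I\cup I'}$ and $\rho\le g_{J\cup J'}$ for all $I,I'\in\mathcal I$ and $J,J'\in\mathcal J$.

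Let $A,B\subseteq E$. Comparing the contribution of each element to the two sides gives
\begin{align*}
f_I(A)+f_{I'}(B)&\ge f_{I\cup I'}(A\cup B)+f_{I\cap I'}(A\cap B),\\
g_J(A)+g_{J'}(B)&\ge g_{J\cap J'}(A\cup B)+g_{J\cup J'}(A\cap B).
\end{align*}
If $I$ or $J$ is empty, then, in the same way,
$$f_I(A)+g_J(B)\ge g_J(A\cup B)+f_I(A\cap B).$$
Otherwise, since $|A\cup C_I|+|B\cap D_J|\ge|A\cap B|+|C_I\cap D_J|$, it follows from (c) that
$$f_I(A)+g_J(B)\ge r+|A\cap B|=g_\emptyset(A\cup B)+f_\emptyset(A\cap B).$$
In each case, the right-hand side is at least $\rho(A\cup B)+\rho(A\cap B)$.
\end{proof}

Given a positive integer $u$, call a subset of $\Z_n$ \emph{short} if it is contained in an interval with $u$ elements. The next lemma will verify conditions (a) and (b) for the collection of short sets.

\begin{lemma}
\label{expand}
Let $a\ge u\ge 1$ and $p,p'\ge u+1$, and let $n=a+p+p'-1$. For $x\in\Z_n$, let $X_x=[x-a+1,x]$ and $C_x=X_x\cup\{x+p\}$. For $I\subseteq\Z_n$, let $\delta(I)=|C_I|-|I|$.
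\begin{enumerate}[{\rm (i)}]
\item If $I$ is short and non-empty, and the smallest interval containing it has $\ell$ elements, then $X_I$ is an interval disjoint from $I+p$, and $\delta(I)=|X_I|=a+\ell-1$.
\item If $K$ is a union of two short sets but is not short, then
$$\delta(K)\ge\min\big\{a+u,\ \ a+\max\{p,p'\}-u-1,\ \ 2a-2+\varepsilon\big\},$$
where $\varepsilon=1$ if $|p-p'|\ge a$, and $\varepsilon=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $\{0,\ell-1\}\subseteq I\subseteq[0,\ell-1]$. Then $X_I=[1-a,\ell-1]$, while $I+p\subseteq[p,p+\ell-1]\subseteq[\ell,n-a]$. This gives (i).

For (ii), reflecting $\Z_n$ interchanges $p$ and $p'$, so we may assume that $p\le p'$. Let $K=I\cup J$, where $I$ and $J$ are short. If $X_K=\Z_n$, then $\delta(K)\ge n-2u\ge a+p'-u$.

Next suppose that $X_K$ is a proper interval, say $X_K=[1-a,L]$ with $L+a<n$. Then $\{0,L\}\subseteq K\subseteq[0,L]$, and $L\ge u$ as $K$ is not short. At least $a\ge u$ elements lie outside $[0,L]$, so we may assume that $I\subseteq[0,u-1]$ and $J\subseteq[L-u+1,L]$. For $x\in[0,L]$, the element $x+p$ is in $X_K$ precisely when $x\le L-p$ or $x\ge p'$. If $m$ is the number of such $x$ in $K$, then $\delta(K)=L+a-m$. If $L<p'$, then $m\le\max\{0,L-p+1\}\le L-u$, so $\delta(K)\ge a+u$. If $L\ge p'$, then, since every $x\in K$ with $x\le L-p$ is in $I$, we have $m\le u+(L-p'+1)$. So $\delta(K)\ge a+p'-u-1$.

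In the remaining case, $X_I$ and $X_J$ are disjoint, and so, by (i),
$$\delta(K)\ge(|X_I|-|I|)+(|X_J|-|J|)\ge 2a-2.$$
If equality holds, then $I+p\subseteq X_J$ and $J+p\subseteq X_I$. Let the first elements of $I$ and $J$ be $0$ and $j$, where $0<j<n$. From $p\in X_J$ we get $p\ge j-a+1$. From $j+p\in X_I$ we get $j+p\ge n-a+1=p+p'$. Hence $p'\le j\le p+a-1$, and so $\varepsilon=0$.
\end{proof}

Our first family consists of skew orderings. By Lemma~\ref{constant}, the range of $u$ cannot be extended.

\begin{proposition}
\label{skew}
Let $2\le a\le b$ and $1\le u\le\min\{a-1,b-2\}$, and let $n=a+b+2u$. There is a matroid on $\Z_n$ whose natural cyclic ordering is skew, and whose $s$-element circuits are precisely the sets $X_x\cup\{x+u+1\}$. In particular, this ordering is nearly $(s,t)$-cyclic but not $(s,t)$-cyclic.
\end{proposition}

\begin{proof}
Let $r=a+u$, and apply Lemma~\ref{expand} with $p=u+1$ and $p'=b+u$. The lower bound in part (ii) is $r$. Indeed, $a+b-1\ge r$, and either $u\le a-2$, or $u=a-1$ and $p'-p=b-1\ge a$. So Lemma~\ref{rank} applies, with $\mathcal I$ the collection of short sets and $\mathcal J=\{\emptyset\}$. It gives a matroid with rank function
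$$\rho(A)=\min\big\{r,\ \min_{I\text{ short}}f_I(A)\big\}.$$
If $I$ is short and non-empty, then $f_I(A)\ge\delta(I)\ge a$, and $f_I(A)=a$ only if $I=\{x\}$ and $A\subseteq C_x$ for some $x$. As $r>a$, all $a$-element sets are independent, and the $(a+1)$-element circuits are precisely the sets $C_x$. None of these is an interval.

Now fix $y$, and let $I=[y-2u,y-u-1]$. Then $|I|=u$ and
$$\Z_n-C_I=\{y-u\}\cup Y_y.$$
We show that $C_I$ is a hyperplane, which completes the proof. We have $\rho(C_I)\le\delta(I)=r-1$. Let $e\notin C_I$, and let $I'$ be short. If $I'\subseteq I$, then $f_{I'}(C_I\cup\{e\})\ge\delta(I)+1=r$. Otherwise, $I\cup I'$ is not short, and $f_{I'}(C_I\cup\{e\})\ge\delta(I\cup I')\ge r$. Thus $\rho(C_I\cup\{e\})=r$ for all $e\notin C_I$, as required.
\end{proof}

In our second family, every cell is black, and the excess can have either parity.

\begin{proposition}
\label{full}
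Let $2\le a\le b$ and $w\ge 1$. Suppose that $w\le a-2$, or that $w=a-1$ and $b\ge\max\{a+2,6\}$. Then there is a nearly $(s,t)$-cyclic ordering of excess $w$ that is neither $(s,t)$-cyclic nor skew.
\end{proposition}

\begin{proof}
Let $n=a+b+w$, $u=\lceil w/2\rceil$, and $r=a+u$. Let $p=w+2$ and $q=w+1$, and put
$$C_x=X_x\cup\{x+p\}\quad\text{and}\quad D_y=Y_y\cup\{y+1-q\}.$$
By the hypotheses,
\begin{equation}
\label{range}
w+1\le p\le b,\qquad w+1\le q\le a,\qquad 2w+3\le p+q\le a+b-1.
\end{equation}
We check the conditions of Lemma~\ref{rank}, where both $\mathcal I$ and $\mathcal J$ are the collection of short sets.

For (a), apply Lemma~\ref{expand} with $p'=b-1\ge u+1$. We have $p\ge 2u+1$. If $a\ge 3$, then $u\le a-2$. If $a=2$, then $u=1$ and $p'-p=b-4\ge a$. So the lower bound in Lemma~\ref{expand}(ii) is $r$. For (b), the sets $D_y$ have the form in Lemma~\ref{expand}, with $b$, $a$, and $w+1$ in place of $a$, $p$, and $p'$, respectively. The resulting lower bound is at least
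$$\min\{b+u,\ b+w-u,\ 2b-2\}=b+w-u=n-r.$$

For (c), let $I$ and $J$ be short and non-empty. By Lemma~\ref{expand}(i), $X_I$ and $Y_J$ are intervals, and $C_I\cap D_J$ contains the pairwise disjoint sets
\begin{equation}
\label{parts}
X_I\cap Y_J,\qquad (I+p)\cap Y_J,\qquad X_I\cap(J+1-q).
\end{equation}
If $X_I$ and $Y_J$ are disjoint, then, by~(\ref{range}), $I+p\subseteq Y_J$ and $J+1-q\subseteq X_I$, so (c) holds. If one of $X_I$ and $Y_J$ contains the other, then, as $a,b\ge u+1$,
$$|X_I\cap Y_J|\ge\min\{a+|I|-1,\ b+|J|-1\}\ge|I|+|J|.$$

Otherwise, $X_I$ contains an end of $Y_J$. Reflecting $\Z_n$ replaces $p$ and $q$ by $b+w+1-p$ and $a+w+1-q$, and this preserves~(\ref{range}), which is all that we use about $p$ and $q$ below. So we may assume that $X_I$ contains the first element of $Y_J$. Let $[x_1,x_2]$ and $[y_1,y_2]$ be the smallest intervals containing $I$ and $J$, with the integers chosen so that
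$$x_1-a+1\le y_1+1\le x_2<y_2+b.$$
Put $m=x_2-y_1$, so that $|X_I\cap Y_J|\ge m\ge 1$. If $x_1-y_2\ge 2$, then $m\ge|I|+|J|$. So assume that $x_1-y_2\le 1$.

For $x\in I$, we have $x+p>x_2$, so $x+p\in Y_J$ provided $x+p\le y_2+b$. This fails for at most
$$\alpha=\max\{0,\ x_2-y_2-(b-p)\}$$
elements of $I$. Similarly, $y+1-q\in X_I$ for all but at most
$$\beta=\max\{0,\ x_1-y_1-(a-q)\}$$
elements $y$ of $J$. Each of $\alpha$ and $\beta$ is at most $m$, and if both are positive, then
$$\alpha+\beta=m+(x_1-y_2)-(a+b-p-q)\le m.$$
So the sets in~(\ref{parts}) have at least $m+|I|+|J|-\alpha-\beta\ge|I|+|J|$ elements in total. This proves (c).

Let $M$ be the matroid given by Lemma~\ref{rank}. Its rank is $r$, since $f_I(\Z_n)\ge n-u\ge r$ and $g_J(\Z_n)\ge r$ for all short $I$ and $J$. For non-empty short sets $I$ and $J$, both $f_I$ and $g_J$ are at least $a$ everywhere, so every $a$-element set is independent. As $\rho(C_x)\le a$, each $C_x$ is a circuit. The rank of a set $A$ in $M^*$ is $|A|+\rho(\Z_n-A)-r$, which is the least of the numbers
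$$|A\cup D_J|-|J|\quad\text{and}\quad n-r-|I|+|A\cap C_I|$$
with $I$ and $J$ short. For $A=D_y$, this is at most $b$. If $A$ is a $b$-element subset of $D_y$, then the numbers of the first kind are at least $b$, and, by (c), those of the second kind are at least $n-r\ge b$. So each $D_y$ is a cocircuit.

Thus the natural ordering of $M$ is nearly $(s,t)$-cyclic. By~(\ref{range}), every cell is black. An $s$-element circuit that is an interval would give a white cell, as would a skew ordering. Hence the ordering is neither $(s,t)$-cyclic nor skew.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{triples}}
\label{finish}

One small case is not covered by the preceding sections.

\begin{lemma}
\label{small}
If a matroid has a nearly $(3,t)$-cyclic ordering of excess $1$, where $t\ge 3$, then $t\ge 7$.
\end{lemma}

\begin{proof}
Here $n=t+2\ge 5$, and there are no loops. The complements of the cocircuits $D_y$ show that each $3$-element interval contains a $2$-element hyperplane. Two consecutive elements lie in a triangle, so they do not form a flat. Hence $\{i,i+2\}$ is a hyperplane for all $i$. Each singleton is an intersection of two of these hyperplanes, so the matroid is simple and has rank three.

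The line $\ell_i=\cl(\{i,i+1\})$ has at least three points, so it contains no set $\{j,j+2\}$. It therefore avoids $i-2$, $i-1$, $i+2$, and $i+3$, and so $n\ge 7$. If $n=7$, then $\ell_0=\{0,1,4\}$ and $\ell_3=\{3,4,0\}$ are distinct lines with two common points, a contradiction.

Suppose that $n=8$, and let $A_i=\{i,i+4\}$. Each of $\ell_i$ and $\ell_{i+4}$ is a subset of $A_i\cup A_{i+1}$ containing $A_i$ or $A_{i+1}$. If they contain the same one, then both lines equal $A_i\cup A_{i+1}$. So, in any case, $\cl(A_i)$ and $\cl(A_{i+1})$ are subsets of $A_i\cup A_{i+1}$. Thus, for all $i$,
$$\cl(A_i)\subseteq(A_{i-1}\cup A_i)\cap(A_i\cup A_{i+1})=A_i.$$
But $\ell_0$ is $\cl(A_0)$ or $\cl(A_1)$, a contradiction. Hence $n\ge 9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triples}]
Note that $2\min\{s,t-1\}-4=2\min\{a,b-1\}-2$. If (ii) or (iii) holds, then Proposition~\ref{full} provides the required ordering. If (i) holds and $t\ge 4$, then Proposition~\ref{skew} provides it, with $u=w/2$. If (i) holds and $s=t=3$, then $w=2$, and we order the edges of $K_4$ as
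$$(12,\ 13,\ 14,\ 24,\ 34,\ 23).$$
Consecutive edges share a vertex, so they lie in a triangle and in a triad of $M(K_4)$. However, neither $\{12,13,14\}$ nor $\{13,14,24\}$ is a triangle, so the ordering is not $(3,3)$-cyclic.

Conversely, let $\sigma$ be a nearly $(s,t)$-cyclic ordering of excess $w$ that is not $(s,t)$-cyclic. If $w=2$, then (i) holds. If $w=1$, then either $s\ge 4$ and (ii) holds, or $s=3$ and (iii) holds by Lemma~\ref{small}. So assume that $w\ge 3$, and apply Proposition~\ref{summary}. Outcome (II) gives (i). In outcome (III), we have $w\ge 4$, so either $a<b$ and $w\le a+1\le 2a-2$, or $a=b$ and $w\le a\le 2a-4$. Again (i) holds. Outcome (IV) gives (ii) or (iii), since $w=a-1\ge 3$ and $b\ge a+2$ imply that $t\ge 7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $n\ge N(s,t)$ says that $w\ge 2a-1$ if $a<b$, that $w\ge 2a-3$ if $a=b\ge 3$, and that $w\ge 3$ if $a=b=2$. In all cases, $w\ge\max\{3,a\}$ and $w>2\min\{a,b-1\}-2$. So Proposition~\ref{summary} applies, and outcomes (II) and (IV) do not hold. If $w$ is even, then $w\ge 2a\ge a+2$ when $a<b$, and $w\ge\max\{4,2a-2\}\ge a+1$ when $a=b$. So outcome (III) does not hold either. Hence (I) holds and, as $n$ and $w$ are even, $s\equiv t\bmod 2$.

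Finally, $n=N(s,t)-1$ corresponds to $w=\max\{2,\ 2\min\{s,t-1\}-4\}$, so the last statement follows from Theorem~\ref{triples}(i).
\end{proof}

Theorem~\ref{main} concerns a fixed ordering. For $s=t\ge 4$, its bound remains sharp even if we are allowed to reorder the ground set. Thus $4t-7$ is also the best possible replacement for $6t-10$ in \cite[Proposition~4.1]{bcfs}.

\begin{proposition}
For all $t\ge 4$, there is a matroid with $4t-8$ elements that has a nearly $(t,t)$-cyclic ordering but has no $(t,t)$-cyclic ordering.
\end{proposition}

\begin{proof}
Take the matroid of Proposition~\ref{skew} with $a=b=t-1$ and $u=a-2$. Then $n=4a-4$, and the $t$-element circuits are the sets $C_x=X_x\cup\{x+a-1\}$. If $1\le j\le a-1$, then $X_0$ meets $X_j$, and if $a\le j\le n/2$, then $a-1\in C_0\cap X_j$. So every two $t$-element circuits meet. On the other hand, $n\ge 2t$, and $n\ge 2t+2$ if $t$ is odd, so a $(t,t)$-cyclic ordering would give two disjoint $t$-element circuits.
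\end{proof}

We finish with the case $s=2$ of the problem in~\cite{bst}. If $s=t=2$, then no bound exists. Indeed, every cyclic ordering of a direct sum of copies of $U_{1,2}$ is nearly $(2,2)$-cyclic, and when there are at least two copies, one can choose an ordering in which no two consecutive elements are parallel. For larger $t$, no bound is needed.

\begin{proposition}
\label{stwo}
For all $t\ge 3$, every nearly $(2,t)$-cyclic ordering is $(2,t)$-cyclic.
\end{proposition}

\begin{proof}
There are no loops, every parallel class has at least two elements, and every cocircuit is a union of parallel classes. If $n=t$, then the matroid is $U_{1,t}$, and the result holds. So suppose that $n>t$, and choose $t$-element cocircuits $D_y\supseteq Y_y$. Call $y$ a \emph{break} if $D_y\neq D_{y+1}$. If $y$ is a break, then $|D_y-D_{y+1}|\ge 2$, so $D_y\cap D_{y+1}$ is the $(t-2)$-element interval $Z_y=[y+2,y+t-1]$. Hence $Z_y$ is a union of parallel classes.

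Two consecutive integers cannot both be breaks, as $Z_y-Z_{y+1}$ is a single element. Nor can they both fail to be breaks, as $|Y_y\cup Y_{y+1}\cup Y_{y+2}|>t$. So the breaks form a parity class. If $y$ is a break, then $D_{y+1}=D_{y+2}=[y+2,y+t+1]$. Furthermore, $Z_y-Z_{y+2}$ is a non-empty union of parallel classes contained in $\{y+2,y+3\}$, so $\{y+2,y+3\}$ is a parallel class. The parallel classes are therefore exactly these pairs, and a $t$-element interval starting in the middle of a pair is not a cocircuit. Thus the ordering is $(2,t)$-cyclic.
\end{proof}

\end{document}
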